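\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Fractal Dimension of 3-Blocks Near and Above Six Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the mass $N_3$ of 3-blocks at the percolation threshold. In high dimensions we prove that the distribution of $N_3$ has an exponential tail and that the largest 3-block in a box of side $L$ has mass of order $\ln L$, as recently conjectured by Wang, Deng, and Li. The proof is unconditional for hypercubic lattices with $d\ge 11$ and for sufficiently spread-out lattices with $d>6$. In $d=6-\epsilon$ dimensions, a three-loop renormalization group calculation gives the fractal dimension $d_3=4\epsilon/7-275\epsilon^2/3087-0.04603\,\epsilon^3+O(\epsilon^4)$. From this series we estimate $d_3=0.48\pm0.02$ in 5d, where the previous estimate was $0.5\pm0.2$. In 6d the same calculation gives $d_3=0$, with a typical mass that grows as $(\ln L)^{4/7}$.
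\end{abstract}

\maketitle

\section{Introduction}

A percolation cluster can be resolved into $k$-blocks, maximal sets of sites any two of which are joined by $k$ independent paths \cite{PS1,JZ}. Clusters are 1-blocks and blobs are 2-blocks. At the threshold, a $k$-block of linear size $L$ has mass $N_k\sim L^{d_k}$. Paul and Stanley \cite{PS2} estimated by simulation that $d_3=0.7\pm0.2$ in 4d and $0.5\pm0.2$ in 5d. Guided by the Cayley tree, they proposed $d_3=0$ and $N_3\sim1+A\log L$ in 6d.

Recently Cai \cite{Cai} found the exact 2d value $d_3=1.230716\ldots$, and Wang, Deng, and Li \cite{WDL} measured $d_3=1.083(2)$ in 3d and $0.77(2)$ in 4d. The latter authors observed that the largest 3-block in 6d grows like $\ln L$. They conjectured that this growth, together with an exponential tail of the mass distribution, persists for $d>6$.

To our knowledge, the results for lattices with $d>2$ have so far been numerical, and the 5d estimate has not been improved. Here we prove the conjecture in high dimensions and calculate $d_3$ to third order in $\epsilon=6-d$. The first result is a theorem. The second has the usual nonrigorous status of an $\epsilon$ expansion.

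Section~\ref{High} contains the proof for $d>6$. Section~\ref{Method} develops the renormalization group (RG) method for $k$-blocks, and Section~\ref{Results} gives the resulting exponents.

\section{High-Dimensional Lattice Results}
\label{High}

Consider bond percolation on $\mathbb Z^d$ at $p=p_c$, with distances measured in the maximum norm. Let $\tau(x)$ be the probability that $0$ is connected to $x$, and $\pi(r)$ the probability that $0$ is connected to distance $r$. We assume that $d>6$ and that, for $x\neq0$ and $r\ge1$,
\begin{equation}
\tau(x)\le A|x|^{2-d},\qquad \pi(r)\le Ar^{-2}.
\label{hyp}
\end{equation}
For $d>6$ the second bound follows from two-sided bounds $\tau(x)\asymp|x|^{2-d}$ \cite{KN}. These are proved for the nearest-neighbor lattice with $d\ge11$ \cite{Hara,FH} and for sufficiently spread-out lattices with $d>6$ \cite{HHS}. They are expected for all $d>6$. We write the argument for nearest-neighbor bonds; a larger finite range changes only the constants.

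Let $N_3$ be the number of sites in the largest 3-block containing the origin. Let $N_3^{\max}$ be the number in the largest 3-block of a box of side $L$ with free boundaries.

\medskip
\noindent\textbf{Theorem.} \emph{If $d>6$ and Eq.~(\ref{hyp}) holds, there are positive constants $c_1,\dots,c_5$ such that}
\begin{equation}
e^{-c_1N}\le P(N_3\ge N)\le c_2e^{-c_3N}
\label{tail}
\end{equation}
\emph{for all $N\ge1$, and with probability tending to one as $L\to\infty$,}
\begin{equation}
c_4\ln L\le N_3^{\max}\le c_5\ln L .
\label{max}
\end{equation}

For $k\ge3$ every $k$-block lies in a 3-block, so $d_k=0$ for all such $k$. Counting bonds rather than sites, as in Ref.~\cite{WDL}, changes the mass by a bounded factor.

To obtain the lower bounds, note that a fully occupied cube of side $a\ge2$ is 3-connected and has probability at least $p^{\,da^d}$. This gives the first inequality in Eq.~(\ref{tail}). For Eq.~(\ref{max}), take $a^d$ to be a small multiple of $\ln L$. With probability tending to one, at least one of $\lfloor L/a\rfloor^d$ disjoint cubes is then fully occupied.

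To obtain the upper bounds, let $\mathcal N$ count the origin and all sites joined to it by three bond-disjoint paths. By Menger's theorem any two of these sites are joined by three such paths, and $N_3\le\mathcal N$. We show that, for some constant $K$ and all $n\ge2$,
\begin{equation}
\left\langle\binom{\mathcal N-1}{n-1}\right\rangle\le K^n .
\label{mom}
\end{equation}
The binomial theorem then gives $\langle(1+1/2K)^{\mathcal N-1}\rangle\le1+K$. This implies the upper bound in Eq.~(\ref{tail}), and a union bound over the $L^d$ sites gives the one in Eq.~(\ref{max}).

We bound the moments by diagrams, following Aizenman and Newman \cite{AN}. The difficulty is that our diagrams have many loops, and the number of such diagrams grows factorially. We therefore cut almost all loops open. Organizing a diagram by scales around a spanning tree is an idea from constructive field theory \cite{Riv}.

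\subsection{Reduction to a Small Cubic Graph}

Let $X$ be a set of $n\ge2$ sites, any two of which are joined by three bond-disjoint occupied paths. We claim that there is a multigraph $H$, with a lattice position $y_a$ for each vertex $a$, such that:
\begin{itemize}
\item $H$ is cubic and 3-edge-connected, and has $v\le4n-6$ vertices;
\item $n$ marked vertices of $H$ have the sites of $X$ as their positions;
\item the edges $ab$ of $H$ are represented by bond-disjoint occupied paths from $y_a$ to $y_b$.
\end{itemize}
Positions may coincide and paths may be empty. Related minimal subgraphs are studied in Ref.~\cite{BZ}.

To see this, take a finite occupied subgraph containing the required paths. Attach to each $x\in X$ a new marked vertex, with position $x$, by three parallel edges represented by empty paths. We allow two operations: deleting an edge, and \emph{splitting off} at an unmarked vertex $s$, which replaces edges $as$ and $sb$ by one edge $ab$. Both preserve the representation by disjoint paths.

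Among the resulting graphs in which any two marked vertices are still joined by three edge-disjoint paths, let $H$ have the fewest edges, and discard isolated vertices. Then $H$ has no self-loops, and the marked vertices have degree three. It also has the following properties.

(i) \emph{$H$ is 3-edge-connected.} Otherwise some nonempty set $U$ of unmarked vertices has at most two outgoing edges. Of three edge-disjoint paths between marked vertices, at most one passes through $U$. We could therefore replace $U$ by a single edge, or delete it, contradicting minimality.

(ii) \emph{$H$ is cubic.} Mader's theorem \cite{Mader} states that at a vertex of degree at least four that meets no bridge, some pair of edges can be split off without reducing the edge connectivity between any two other vertices. Minimality therefore excludes such a vertex.

(iii) \emph{Every edge lies in a cut of three edges that separates marked vertices.} Otherwise the edge could be deleted.

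(iv) \emph{Two 3-cuts do not cross.} If they did, they would divide $H$ into four nonempty parts with at most 12 outgoing edges in total, hence exactly three each. A union of two parts would then have an even number of outgoing edges, rather than three.

(v) \emph{Different cuts in} (iii) \emph{divide the marked vertices differently.} Otherwise, by (iv), two of them bound sets $U\subsetneq U'$ with no marked vertex in $U'\setminus U$. Take three edge-disjoint paths from a marked vertex in $U$ to one outside $U'$. Each crosses each cut once. Split off along these paths inside $U'\setminus U$, and delete all other edges meeting that set. The number of edges decreases.

Marked vertices on opposite sides remain joined by three paths, because the old path segments in $U$ and outside $U'$ can be linked by the three new edges. For two marked vertices on the same side, at most one of their three paths left that side. It can be rerouted through the opposite side, which is connected by (i). This contradicts minimality and proves (v).

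A set of $n$ elements admits at most $2n-3$ mutually noncrossing divisions into two nonempty parts. By (iii)--(v), $H$ has at most $3(2n-3)$ edges, so $v\le4n-6$.

\subsection{Decomposition into Scales}

Now suppose $0\in X$. The \emph{scale} of an edge $ab$ is the least integer $m\ge0$ with $|y_a-y_b|\le2^m$. Let $T$ be a spanning tree of $H$ of minimum total scale, rooted at the marked vertex at $0$.

For each edge outside $T$, redefine its scale to be the largest scale on the path in $T$ between its ends. Since $T$ is minimal, this does not increase the scale. We regard each such edge as two half-edges, called \emph{stubs}, with the same scale. There are $v-1$ tree edges and $v+2$ stubs.

A \emph{group} is a single vertex, or a component of the forest of tree edges of scale at most $m$, for some $m$. The groups form a hierarchy with at most $2v-1$ members, the largest being the whole vertex set $V$. Write $C^+$ for the parent of a group $C\ne V$.

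A group $C$ with more than one vertex has children $C_1,\dots,C_j$ with $j\ge2$. All edges of $H$ between different children have the same scale, which we call $m(C)$, and $m(C^+)>m(C)$. For a single vertex we put $m(C)=0$.

Let $b(C)$ be the number of edges of $H$ leaving $C$. Then $b(V)=0$, single vertices have $b=3$, and $b(C)\ge3$ for every $C\ne V$. The edges between the children of $C$ consist of $j-1$ tree edges and $\sigma(C)$ stubs, where
\begin{equation}
\sigma(C)=\sum_{i=1}^j b(C_i)-b(C)-2(j-1).
\label{sigma}
\end{equation}
Call $C$ \emph{tight} if it has more than one vertex and $b(C)=3$. In that case $\sigma(C)\ge j-1>0$, so some edge outside $T$ joins two children of $C$. We \emph{retain} one such edge for each tight group, and forget how all other stubs are paired.

The resulting \emph{diagram} consists of:
\begin{itemize}
\item the rooted tree, with its stubs and marks;
\item the groups, together with the set $S(C)$ of outgoing half-edges of each $C\ne V$ that lead to a sibling of $C$;
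\item the scales $m(C)$ and the retained pairs of stubs.
\end{itemize}

The ends of an edge of scale $m\ge1$ are more than $2^{m-1}$ apart. Its path therefore contains two disjoint arms, one from each end, reaching distance $\lfloor2^{m-2}\rfloor$. So the following occur on disjoint sets of bonds: a connection for each tree edge, a connection for each retained edge, and an arm for each remaining stub.

By the van den Berg--Kesten inequality \cite{BK}, the probability of this is at most the product of the separate probabilities. Equation~(\ref{hyp}) supplies a constant $A_1\ge1$ such that, at scale $m$:
\begin{itemize}
\item a tree edge, summed over its displacement, contributes at most $\sum_{|x|\le2^m}\tau(x)\le A_14^m$;
\item an arm contributes at most $A_14^{-m}$;
\item a retained edge contributes at most $A_12^{-(d-2)m}=A_14^{-2m}2^{-(d-6)m}$.
\end{itemize}
The set $X$ can be read off from the diagram and the positions. Hence the left side of Eq.~(\ref{mom}) is at most the sum of $A_1^{2v+1}W$ over all diagrams that can arise, where
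\begin{equation}
W=\prod_{\text{tree edges}}4^{m}\prod_{\text{stubs}}4^{-m}\prod_{C\text{ tight}}2^{-(d-6)m(C)} .
\end{equation}
By Eq.~(\ref{sigma}), the power of $4^{m(C)}$ contributed by the edges between the children of $C$ is
\[
j-1-\sigma(C)=[b(C)-3]-\sum_i[b(C_i)-3].
\]
Collecting the terms that contain each $b(C)-3$ gives
\begin{align}
W={}&4^{-3m(V)}\prod_{C\ne V}4^{-[b(C)-3][m(C^+)-m(C)]}\nonumber\\
&\times\prod_{C\text{ tight}}2^{-(d-6)m(C)} .
\label{W}
\end{align}

\subsection{Sum over Diagrams}

We sum Eq.~(\ref{W}) at fixed $v$ in four steps.

(i) \emph{Scales.} All scales are determined by $m(V)$, the values $m(C)$ of the tight groups, and the gaps $m(C^+)-m(C)\ge1$ of the groups with $b(C)\ge4$. We sum over these variables independently. The sum over $m(V)$ is at most 2. Each tight group gives at most 2, since $d\ge7$. Each gap gives at most $\frac43\,4^{3-b(C)}$. The result is at most
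\begin{equation}
2\prod_{C\ne V}\left(16\cdot2^{-b(C)}\right)\le2\cdot16^{2v}\prod_{C\ne V}2^{-b(C)} .
\end{equation}

(ii) \emph{Retained pairs.} There are at most $\prod_{C\text{ tight}}\sigma(C)^2\le4^{v+2}$ choices, because the $\sigma(C)$ sum to at most $v+2$.

(iii) \emph{Groups.} For a fixed tree, the sum of $\prod_{C\ne V}2^{-b(C)}$ over the groups and the sets $S(C)$ is at most 1. To see this, consider the following random construction, which starts from the single vertices.

When a group is created, it selects each of its outgoing half-edges with probability $1/2$. Two current groups are linked if both have selected the same tree edge. If a connected family of linked groups has selected no tree edges other than its links, merge it into a new group, whose outgoing half-edges are the unselected ones. Ties are broken by a fixed rule.

Suppose each selection equals the given $S(C)$. Then linked groups are siblings. Since the children of a group are connected by tree edges, a family is ready to merge exactly when it consists of all the children of one group. The construction therefore reproduces the given hierarchy. This happens with probability $\prod_{C\ne V}2^{-b(C)}$, and different outcomes are mutually exclusive.

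(iv) \emph{Trees.} Explore the tree from the root. Each of $2v+1$ half-edges is either a stub or leads to a new vertex, and each vertex is marked or not. This gives at most $2^{3v+1}$ choices.

The product of these bounds grows only exponentially in $v$. Summing over $v\le4n-6$ gives Eq.~(\ref{mom}) and completes the proof.

The argument also applies conditionally in 6d. Suppose Eq.~(\ref{hyp}) holds with extra factors $\ln^a(|x|+2)$ and $\ln^a(r+2)$, as the RG predicts \cite{EGG}. Inside a box there are only $O(\ln L)$ scales. Thus $A_1$ acquires a factor $(\ln L)^a$, and each tight group gives $O(\ln L)$ in step (i). This replaces $K$ by $O((\ln L)^{8a+4})$. With probability tending to one, $N_3^{\max}=O((\ln L)^{8a+5})$, so again $d_3=0$.

\section{Renormalization Method}
\label{Method}

\subsection{Weights of Diagrams}

A site belongs to the $k$-bone if it is joined to $k$ distant terminals by $k$ disjoint paths. The probability $G_k$ of this event is a correlation function of a local operator $O_k$. If $O_k$ has scaling dimension $\xi_k$, then $d_k=d-\xi_k$ \cite{PS1,JZ}. In particular $\xi_1=(d-2+\eta)/2$.

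For any event $E$ on a finite lattice, inclusion--exclusion gives the exact expansion
\begin{align}
P(E)&=\sum_\Gamma w(\Gamma)\,p^{|\Gamma|},\nonumber\\
w(\Gamma)&=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma|-|\Gamma'|}\,\mathbf 1_E(\Gamma'),
\label{weights}
\end{align}
where $\Gamma$ runs over sets of bonds. Such weights are standard in series expansions \cite{Essam} and in reliability theory \cite{SP}. If $\mathbf 1_E$ is written as a multilinear polynomial in the bond occupation variables, $w(\Gamma)$ is the coefficient of the product over $\Gamma$. For connection events it depends only on the topology of $\Gamma$. It vanishes if $\Gamma$ has a line whose state never affects $E$.

Near six dimensions, each chain of bonds becomes a propagator $1/q^2$ and each branch point a cubic vertex $g$. Higher vertices and self-avoidance are irrelevant. For ordinary connectivity this gives the field theory of the $Q\to1$ Potts model: the bubble has $w=-1$ and the triangle has $w=-2$, which are the Potts factors $Q-2$ and $Q-3$. The sum over $\Gamma'$ is the decomposition into conducting and insulating lines that Janssen, Stenull, and Oerding \cite{JSO} used to calculate $d_2$.

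With $u=g^2/(4\pi)^3$ and $\ell=\ln L$, the standard results are \cite{BKM}
\begin{equation}
\frac{du}{d\ell}=\epsilon u-\frac72u^2+O(u^3),\qquad \eta=-\frac u6+O(u^2).
\label{flow}
\end{equation}
The fixed point is $u_*=2\epsilon/7+O(\epsilon^2)$.

The diagrams for $G_k$ contain one additional vertex $O_k$ with $k$ lines. All other internal vertices are cubic, so bond-disjoint and site-disjoint paths coincide. There are two kinds of divergent subdiagram.

(i) A subdiagram without $O_k$ has two or three legs, and at most one path passes through it. If its internal state cuts one leg off from the others, that leg does not affect $E$ and the state drops out of $w$. Thus $w$ is the weight of the reduced diagram times the ordinary weight for connecting all the legs. The ordinary counterterms therefore suffice.

(ii) A subdiagram containing $O_k$ and having $k'$ legs has degree of divergence $2(k-k')$. If $k'<k$, then $k$ disjoint paths cannot leave it, and $w=0$. If $k'=k$, each leg carries exactly one path. Then $\mathbf 1_E$, and hence $w$, is the product of the corresponding quantities for the subdiagram and the reduced diagram.

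It follows that $O_k$ renormalizes multiplicatively.

\subsection{Selection of Diagrams}

Remove $O_k$ from a one-particle irreducible diagram with $k$ external legs. The diagram falls into connected pieces. Each piece has incoming legs, which were attached to $O_k$, and outgoing external legs. Every leg must carry a path. Hence each piece has the same number $j$ of legs of each kind, and $w$ is a product over the pieces.

In minimal subtraction the anomalous dimension is determined by simple poles. A diagram with two or more nontrivial pieces has a product of counterterms, and so has no simple pole. A single nontrivial piece can involve any $j$ of the $k$ external legs. Therefore
\begin{equation}
\xi_k=k\xi_1+\sum_{j=2}^k\binom kj\delta_j(u_*),
\label{binom}
\end{equation}
where $\delta_j$ does not depend on $k$.

We claim that $\delta_j=O(u^j)$, and that only one topology contributes at this order. To see this, suppose a vertex of a piece with $j\ge2$ carries two legs. If both are incoming, or both outgoing, two paths must share its third line, which is impossible. If there is one of each, the path must go straight from one to the other, and the third line is never used. In either case $w=0$. So a contributing piece has at least $2j$ vertices.

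With exactly $2j$ vertices, each has one leg and two internal lines, so the piece is a polygon. Each vertex lies on the path of its own leg. The paths therefore use a perfect matching of the polygon that pairs incoming with outgoing vertices. Every line must be usable, so both perfect matchings must do this, and the two kinds of vertex alternate.

If $M_1$ and $M_2$ are the indicators that the two matchings are occupied, then $\mathbf 1_E=M_1+M_2-M_1M_2$. Hence $w=-1$.

The $j$ external legs can be arranged around the polygon in $(j-1)!/2$ ways; for $j=2$ this is the symmetry factor $1/2$. The diagram has no subdivergences. Writing its value in 6d as $I_j=R_ju^j\ln L$, we obtain
\begin{equation}
\delta_j=\tfrac12(j-1)!\,R_j\,u^j+O(u^{j+1}).
\end{equation}

\subsection{Evaluation of the Polygons}

In 6d the propagator is $D(x)=1/(4\pi^3|x|^4)$. We use the chain and star--triangle identities \cite{DPP}
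\begin{align}
\int\frac{d^6z}{\pi^3}\frac1{|z|^4|z-y|^4}&=\frac1{|y|^2},\label{chain}\\
\int\frac{d^6z}{\pi^3}\prod_{i=1}^3\frac1{|z-y_i|^4}&=\prod_{i<i'}\frac1{|y_i-y_{i'}|^2}.\label{star}
\end{align}
Place $O_k$ at the origin and the outgoing vertices at $y_1,\dots,y_j$, with $y_{j+1}=y_1$. Each incoming vertex is the center of a star with ends $0$, $y_i$, and $y_{i+1}$. Integrating over these centers with Eq.~(\ref{star}), and using $g^2=64\pi^3u$, gives
\begin{equation}
I_j=u^j\int\prod_{i=1}^j\frac{d^6y_i}{\pi^3}\,\frac1{|y_i|^4\,|y_i-y_{i+1}|^2}.
\end{equation}
For $j=2$ we apply Eq.~(\ref{chain}) once. For $j=3$ we use Eq.~(\ref{star}) in reverse to turn the triangle $y_1y_2y_3$ into a star with center $z$, and then apply Eq.~(\ref{chain}) to each $y_i$. In both cases the remaining integral is $\int d^6z/(\pi^3|z|^6)=\ln L$. Thus $R_2=R_3=1$, and
\begin{equation}
\delta_2=\tfrac12u^2+O(u^3),\qquad \delta_3=u^3+O(u^4).
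\label{deltas}
\end{equation}

\section{Results and Discussion}
\label{Results}

We combine Eq.~(\ref{deltas}) with the known three-loop series \cite{BKM,JSO}
\begin{align}
\eta&=-\frac\epsilon{21}-\frac{206\epsilon^2}{9261}+\left[\frac{256\zeta(3)}{7203}-\frac{93619}{8168202}\right]\epsilon^3,\nonumber\\
d_2&=2+\frac\epsilon{21}-\frac{172\epsilon^2}{9261}+\frac{45360\zeta(3)-149278}{4084101}\,\epsilon^3 .
\end{align}
Equation~(\ref{binom}) with $k=2$ gives $\delta_2=2-\eta-d_2$, that is,
\begin{equation}
\delta_2=\frac{2\epsilon^2}{49}+\left[\frac{2075}{43218}-\frac{16\zeta(3)}{343}\right]\epsilon^3+O(\epsilon^4).
\label{d2}
\end{equation}
This provides a check of the method. The term of order $\epsilon$ is absent, and the next term equals $u_*^2/2$, both as Eq.~(\ref{deltas}) requires.

Since $\delta_3=8\epsilon^3/343+O(\epsilon^4)$, for every fixed $k$ we obtain
\begin{equation}
d_k=d-\frac k2(d-2+\eta)-\binom k2\delta_2-\binom k3\frac{8\epsilon^3}{343}+O(\epsilon^4).
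\label{dk}
\end{equation}
In particular,
\begin{align}
d_3={}&\frac{4}{7}\epsilon-\frac{275}{3087}\epsilon^2\nonumber\\
&+\left[\frac{208\zeta(3)}{2401}-\frac{817739}{5445468}\right]\epsilon^3+O(\epsilon^4).
\label{main}
\end{align}

To obtain numerical values, we form Pad\'e approximants of Eq.~(\ref{main}) with one extra coefficient, fixed by the exact 2d value \cite{Cai}. Table~\ref{tab} lists the results. The $[3/1]$ approximant has a pole at $\epsilon\approx0.45$ and is omitted. We take the diagonal approximant
\begin{equation}
d_3\approx\frac{0.5714\,\epsilon+0.8830\,\epsilon^2}{1+1.7012\,\epsilon+0.3458\,\epsilon^2}
\end{equation}
as our estimate, and its largest difference from the other three as an indication of the error:
\begin{equation}
d_3=\begin{cases}0.81\pm0.07&\mbox{(4d)}\\0.48\pm0.02&\mbox{(5d)}.\end{cases}
\end{equation}
In 3d and 4d our values are compatible with the simulations of Ref.~\cite{WDL}, which are more precise. In 5d the uncertainty is about ten times smaller than that of Ref.~\cite{PS2}.

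\begin{table}[tbh]
\caption{Values of $d_3$ from Pad\'e approximants constrained at $d=2$, and from published simulations.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & 3d & 4d & 5d\\ \hline
$[2/1]$, two loops & 1.080 & 0.840 & 0.490\\
$[1/2]$, two loops & 1.072 & 0.834 & 0.488\\
$[2/2]$, three loops & 1.048 & 0.808 & 0.477\\
$[1/3]$, three loops & 0.951 & 0.737 & 0.462\\
Refs.~\cite{PS1,PS2} & 1.15(10) & 0.7(2) & 0.5(2)\\
Ref.~\cite{WDL} & 1.083(2) & 0.77(2) & ---\\
\end{tabular}
\end{ruledtabular}
\end{table}

A second estimate needs no resummation. Equation~(\ref{binom}) with $k=3$ reads
\begin{equation}
d_3=d-3d_1+3d_2-\delta_3 .
\label{rel}
\end{equation}
The measured 5d values $d_1=3.5260(14)$ and $d_2=2.0226(27)$ \cite{Zhang} give $d_3=0.490(9)-\delta_3$. The leading term of $\delta_3$ is $0.023$, so the two estimates agree.

In 6d, Eq.~(\ref{flow}) gives $u\simeq2/(7\ell)$. Each line ending at an operator or a terminal then carries a factor
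\begin{equation}
Z=\exp\left(-\tfrac12\int\eta\,d\ell\right)\propto\ell^{1/42}.
\end{equation}
The terms $\delta_2$ and $\delta_3$ are integrable in $\ell$ and contribute only a constant.

Take three terminals $z_i$ at mutual distances of order $L$, and let $J=\int d^6x\prod_iD(x-z_i)$. To leading order, the mean mass of their 3-bone is $\sum_xG_3\propto Z^6J$. The probability that they are connected is proportional to $Z^3u^{1/2}J$. The mean mass of the 3-bone, given that the terminals are connected, is the ratio
\begin{equation}
N_3\propto Z^3u^{-1/2}\propto(\ln L)^{4/7}\qquad\mbox{(6d)}.
\label{log}
\end{equation}
The reciprocal of this factor is the predicted vertex factor of the 6d three-point function \cite{BH}.

Each additional long loop costs a factor $u$. A typical 3-block of linear size $L$ therefore has a bounded number of long-range branch points, each carrying the mass (\ref{log}). This supports the conclusion $d_3=0$ of Ref.~\cite{PS2}, with the power $4/7$ for the typical mass. The \emph{largest} 3-block in a box, measured in Ref.~\cite{WDL}, is a different quantity. It has mass at least of order $\ln L$, because of rare dense regions.

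We close with two remarks.

(i) Paul and Stanley noticed that in 6d the dimensions $d_0,\dots,d_3$ form the arithmetic progression $6,4,2,0$. Equation~(\ref{binom}) shows how this pattern is lost below six dimensions: the $j$th finite difference of $d_k$ in $k$ is $O(\epsilon^j)$ for $j\ge2$. To first order the progression survives, as $d_k=6-2k+(11k/21-1)\epsilon$. The slopes $1/21$ for $k=2$ and $4/7$ for $k=3$ account for their other observation, that $d_2$ is nearly flat near $d=6$ while $d_3$ changes quickly.

(ii) Our theorem concerns the infinite lattice and boxes with free boundaries. It does not cover periodic boundaries or identify the rate of the exponential tail. For nearest-neighbor lattices with $7\le d\le10$ it is conditional on Eq.~(\ref{hyp}). At $d=6$ it leaves open the exact power of $\ln L$ that governs the largest 3-block.

\end{document}
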